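\documentclass[12pt]{article}
\usepackage{a4wide,amsmath}
\newcommand{\eps}{\epsilon}
\newcommand{\as}{\alpha_s}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\DR}{\overline{\rm DR}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cP}{{\cal P}}
\newcommand{\nn}{\nonumber}
\newcommand{\sla}[1]{#1\!\!\!/}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Two-Loop ${\cal O}(\alpha\as)$ Corrections to Chargino Production\\[0.3cm]
in Electron-Positron Collisions with Heavy Squarks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The mixed strong-electroweak two-loop corrections to
$e^+e^-\to\tilde\chi_i^-\tilde\chi_j^+$ are derived in the MSSM, for polarized beams
and general chargino mixing, with pole masses as input. The result contains all terms
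of relative order $g^2\as$, $g'^2\as$, $y_t^2\as$ and $y_b^2\as$ that are not
suppressed by powers of a common squark mass $M$. It is analytic and keeps the full
dependence on $\mg/M$ and $A_{t,b}/M$. For $M=10$~TeV and large $\tan\beta$, the
two-loop top/stop term changes the gaugino-higgsino mixing mass by about $1.3\%$,
one fifth of the one-loop effect. Polarized cross sections can change at the percent
level.
\end{abstract}

\section{Introduction}

The two charginos of the MSSM are mixtures of the charged wino and higgsino. Their
production rates at an $e^+e^-$ collider measure this mixing and the
wino-electron-sneutrino coupling. Supersymmetry ties the first to $M_W$ and the second
to the weak gauge coupling. Both relations receive corrections that grow
logarithmically with the squark masses \cite{superoblique,KNPY}, so coloured particles
affect the process even when they are far out of reach.

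After the (s)quark loops had been computed \cite{DKR,KNPY}, Blank and Hollik obtained
the complete one-loop result \cite{BH}. It has since been extended to hard and multiple
photon emission \cite{photons} and to complex parameters \cite{HS}, and the high-energy
Sudakov logarithms have been studied \cite{sudakov}. To our knowledge, no class of
two-loop corrections to the production process is known beyond such logarithms. Two
related ${\cal O}(\alpha\as)$ calculations exist. One gives the chargino pole masses
in terms of running parameters \cite{masses}. The other gives the heavy-squark
corrections to the kinetic terms of the gauge and Higgs bosons, as part of a
Higgs-mass prediction \cite{BDPS}.

In this note we derive the complete ${\cal O}(\alpha\as)$ production amplitude for
heavy squarks. We use an effective mass matrix and an effective sneutrino coupling, as
Kiyoura, Nojiri, Pierce and Yamada did at one loop \cite{KNPY}. The main new
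ingredients are the two-loop matching conditions (\ref{dg})--(\ref{C2}) for the
wino-lepton-slepton and wino-higgsino-Higgs couplings, which were known to one loop
\cite{KNPY,BGSS}. The diagrams with chargino legs are implicit in the general
self-energies of \cite{masses}; here they are evaluated directly in closed form. The two
bosonic kinetic terms are rederived by the same method, which provides a comparison
with \cite{BDPS}.

\section{Amplitudes and cross sections}

We neglect the electron mass and take all parameters real. For electron chirality
$\rho=L,R$, the amplitude has the following form after a Fierz transformation:
\begin{align}
{\cal M}_\rho&=\sum_{\tau=L,R}\cQ_{\rho\tau}\,
 [\bar v_e\gamma_\mu P_\rho u_e]\,[\bar u_i\gamma^\mu P_\tau v_j]\,,\nn\\
\cQ_{\rho\tau}&=\frac{e_*^2\delta_{ij}}{s}
 +\frac{g_*^2}{c_*^2}\,
 \frac{(\frac12\delta_{\rho L}-s_*^2)(N^\tau_{ij}-s_*^2\delta_{ij})}{s-M_*^2}
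 +\delta_{\rho L}\delta_{\tau R}\,\frac{h^2V_{i1}V_{j1}}{2(t-m_{\tilde\nu}^2)}\,.
\label{amp}
\end{align}
Here $t=(p_{e^-}-p_{\tilde\chi_i^-})^2$, $s_*^2=1-c_*^2=e_*^2/g_*^2$, and
\[
N^L_{ij}=\tfrac12(\delta_{ij}+U_{i1}U_{j1})\,,\qquad
N^R_{ij}=\tfrac12(\delta_{ij}+V_{i1}V_{j1})\,.
\]
The orthogonal matrices $U,V$ and the signed masses $m_i$ are defined by
\begin{equation}
U\begin{pmatrix}M_2&\sqrt2M_W\sin\beta\,(1+\Delta_t)\\
\sqrt2M_W\cos\beta\,(1+\Delta_b)&\mu\end{pmatrix}V^T={\rm diag}(m_1,m_2)\,.
\label{X}
\end{equation}
With $\bar\rho$ the chirality opposite to $\rho$, the sum over chargino spins gives
\begin{align}
\frac{{\rm d}\sigma_\rho}{{\rm d}t}=\frac1{4\pi s^2}\Big[&
|\cQ_{\rho\rho}|^2(u-m_i^2)(u-m_j^2)+|\cQ_{\rho\bar\rho}|^2(t-m_i^2)(t-m_j^2)\nn\\
&+2m_im_js\,{\rm Re}(\cQ_{\rho L}\cQ_{\rho R}^*)\Big]\,.
\label{xs}
\end{align}
From this one obtains $\sigma=(\sigma_L+\sigma_R)/4$, the forward-backward asymmetry
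$A_{\rm FB}$, and $A_{\rm LR}=(\sigma_L-\sigma_R)/(\sigma_L+\sigma_R)$.

\medskip
In the Born approximation, $e_*=e$, $g_*=h=g$, $M_*=M_Z$ and $\Delta_{t,b}=0$. We show
that the ${\cal O}(\alpha\as)$ terms preserve the form (\ref{amp}), and we compute
these six quantities. All squarks have the soft mass $M$. The gluino mass $\mg$ and the
trilinear couplings $A_{t,b}$ may be small or of order $M$. We drop terms suppressed by
powers of $E/M$, where $E$ is the largest of $\sqrt s$, $|M_2|$, $|\mu|$ and $m_t$.

\subsection*{Two-loop contributions}

No external particle is coloured, and two coloured loops cannot be joined by a single
gluon or gluino. A two-loop diagram containing $\as$ is therefore a tree with one
insertion of a two-loop subgraph made of coloured lines only. The insertions are:
\begin{itemize}
\item Self-energies of the gauge bosons, the charginos and the sneutrino. The last is
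independent of momentum and is absorbed in the pole mass. Gauge-Higgs mixing vanishes
against the conserved electron current. Tadpoles are absorbed by expanding around the
true minimum of the Higgs potential.
\item Corrections to the $\gamma\tilde\chi\tilde\chi$ and $Z\tilde\chi\tilde\chi$
vertices.
\end{itemize}
Box diagrams and electron-vertex corrections are absent, since the electron has no
vertex with a coloured field. Single-gluon emission is forbidden by colour, so there is
no real-emission term at this order.

By the large-mass expansion \cite{smirnov}, these subgraphs are reproduced by an
effective theory without squarks. Its vertices follow from Taylor expansion of the
integrands in all light masses and momenta. At leading power only gauge-invariant
operators of dimension at most four remain. None of these couples a chargino to quarks,
or a light gluino to electroweak fields. The remaining loops are thus the quark
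contributions to the gauge-boson self-energies, with their gluonic corrections.

\medskip\noindent
{\it Quark loops.} Let $\Pi_{ab}$ be the transverse $\MS$ correlators of the
weak-isospin and electromagnetic quark currents. They are normalized such that the
inverse $W$ propagator is $s-g^2v^2/4+g^2\Pi_{11}$. They are known exactly through
${\cal O}(\as)$; we use Sections 2, 4 and 5 of \cite{DG}, which have this sign
convention. With the couplings absorbed in the fields, the neutral quadratic form is
\[
\Big(\frac s{g^2}+\Pi_{3Q}\Big)W_3^2+\Big(\frac s{g'^2}+\Pi_{QQ}-\Pi_{3Q}\Big)B^2
-\Big(\frac{v^2}4-\Pi_{33}+\Pi_{3Q}\Big)(W_3-B)^2 .
\]
It has the tree-level structure \cite{KL}. Its inverse therefore gives (\ref{amp}) with
\begin{equation}
\frac1{e_*^2}=\frac1{e^2}+\frac{\Pi_{QQ}}s\,,\qquad
\frac1{g_*^2}=\frac1{g^2}+\frac{\Pi_{3Q}}s\,,\qquad
M_*^2=\frac{g_*^2}{c_*^2}\Big(\frac{v^2}4-\Pi_{33}+\Pi_{3Q}\Big)\,.
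\label{star}
\end{equation}
The $\MS$ parameters $e,g,v$, taken at the scale $\bar\mu$, are fixed by the on-shell
conditions
\begin{equation}
e_*^2(0)=4\pi\alpha\,,\qquad {\rm Re}\,M_*^2(M_Z^2)=M_Z^2\,,\qquad
\tfrac14g^2v^2=M_W^2+g^2\,{\rm Re}\,\Pi_{11}(M_W^2)\,.
\label{os}
\end{equation}
As usual, the light-quark part of the first condition is taken from data.

\medskip\noindent
{\it Squark loops.} These multiply the kinetic terms of the $W$, the wino, the higgsino
and the Higgs doublet by $1+z_W$, $1+z_\lambda$, $1+z_h$ and $1+z_H$. They multiply the
wino-higgsino-Higgs vertex by $1+z_v$. The last three factors occur once for each
doublet, labelled by $q=t,b$. Operators that mix the two doublets need a factor
$\mu/M$ and are dropped. The gauge vertices of the charginos are part of the covariant
kinetic terms. Shifts of $M_2$ and $\mu$ are irrelevant, because both are fixed by the
pole masses through (\ref{X}). Rescaling the fields and using (\ref{os}) gives
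\begin{gather}
h=g\,(1+\delta_g)\,,\qquad
\Delta_q=\delta_g+\delta_q+\frac{g^2\,{\rm Re}\,\Pi_{11}(M_W^2)}{2M_W^2}\,,
\label{hDelta}\\
\delta_g=\tfrac12(z_W-z_\lambda)\,,\qquad \delta_q=z_v-\tfrac12(z_h+z_H)\,.
\label{deltas}
\end{gather}
In (\ref{X}), $\tan\beta$ is the $\MS$ ratio of vacuum values in the effective theory.
At $\bar\mu=M$ it equals the $\DR$ value of the MSSM times $1+(z_H^t-z_H^b)/2$.

\subsection*{Evaluation of the squark diagrams}

We use dimensional reduction with $d=4-2\eps$, Feynman gauge, Euclidean momenta, and
units $M=\bar\mu=1$. The parameters $M$, $\mg$, $A_q$ and the Yukawa couplings
$\hat y_q$ are those of the MSSM in the $\DR$ scheme with massless $\eps$-scalars. The
sign of $A_q$ is that of \cite{BGSS}. We write
\[
a=\frac{C_F\as}{4\pi}=\frac{\as}{3\pi},\quad r=\frac{\mg^2}{M^2},\quad \ell=\ln r,\quad
\kappa=\frac r{1-r},\quad \eta=\frac{\mg A_q}{M^2},\quad \xi=\frac{A_q^2}{M^2},
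\]
and extract the group factors, summing over three generations in the gauge terms:
\begin{equation}
(z_W,z_\lambda)=\frac{9g^2}{32\pi^2}\,(\cW,\,2\cK)\,,\qquad
(z_h,z_v,z_H)=\frac{3\hat y_q^2}{16\pi^2}\,(2\cK+2\cX,\ \cV,\ \cH)\,.
\label{zs}
\end{equation}
The unrenormalized functions are expanded as $\cW=\cW_1+a\cW_2$, and so on.

Let $P_x(k)=1/(k^2+x)$ and $P=P_1$. The loop measure is normalized by
$\int P^2=1/\eps$, which is equivalent to the $\MS$ convention at this order. With
$q=k-l$ in all integrands, we define
\[
J_x=\int P_x=-\frac{x^{1-\eps}}{\eps(1-\eps)}\,,\qquad J=J_1\,,\qquad
B_{xy}(k)=\int_lP_x(l)P_y(q)\,.
\]
At one loop, $\cK$ comes from the quark-squark bubble and $\cV$ from the triangle with
two quarks and one squark. The one-loop terms are
\begin{equation}
\cW_1=\frac1{3\eps},\qquad \cK_1=\frac2d\int P^2,\qquad \cX_1=0,\qquad
\cV_1=\int\frac P{k^2},\qquad \cH_1=\frac\xi6\,.
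\label{one}
\end{equation}
The inverse quark and squark propagators are $i\sla k(1+a\Sigma)$ and $k^2+1+a\Pi$.
The gluon, gluino and quartic interactions give
\begin{align}
\Sigma&=B_{00}+\tilde\Sigma\,,\qquad
\tilde\Sigma=\big[(k^2+1-r)B_{1r}+J-J_r\big]/k^2\,,\nn\\
\Pi&=2J-2(k^2-1)B_{01}-2J_r+2(k^2+r)B_{0r}\,.
\end{align}

\medskip\noindent
{\it Basic integrals.} All diagrams reduce to $I(x,y,z)=\int P_xB_{yz}$. Put
$\zeta_2=\pi^2/6$ and
\[
\nu=\frac1{\eps^2(1-\eps)},\quad F={\rm Li}_2(1-r),\quad G=\frac{\ell^2}2+\zeta_2,\quad
\Phi=4\sqrt{\frac r{4-r}}\;{\rm Cl}_2\Big(2\arcsin\frac{\sqrt r}2\Big),
\]
where $\Phi$ is continued analytically for $r>4$. Up to ${\cal O}(\eps)$ one has
\cite{DT}
\begin{align}
(1-2\eps)\,I(0,0,r)&=-\nu\big[r^{1-\eps}-\tfrac r2+rG\eps^2\big],\nn\\
(1-2\eps)\,I(1,0,r)&=-\nu\big[r^{1-\eps}+\tfrac{1-r}2+(1-r)F\eps^2\big],\\
(1-2\eps)\,I(1,1,r)&=-\nu\big[r^{1-\eps}+1-\tfrac r2-(2-\tfrac r2)\Phi\eps^2\big].\nn
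\end{align}
Higher powers of propagators follow from the integration-by-parts identity
\[
\lambda\,\partial_xI=(d-3)(x-y-z)I
+(d-2)\Big[\tfrac{x-y+z}{2x}J_xJ_y+\tfrac{x+y-z}{2x}J_xJ_z-J_yJ_z\Big],
\]
where $\lambda=x^2+y^2+z^2-2xy-2xz-2yz$. For powers of a massless propagator, the terms
with $J_x$ are omitted. Together with $P/k^2=1/k^2-P$ this gives
\begin{align}
T(r)&\equiv\textstyle\int P^2B_{0r}=\nu\big[\tfrac12+F\eps^2\big],\qquad
T'\equiv\int P^2B_{1r}=\nu\big[\tfrac12-\tfrac12\Phi\eps^2\big],\nn\\
D(r)&\equiv\textstyle\int PB_{0r}/k^2
 =\nu\big[\tfrac12+\eps+\big(2+(1-r)F-rG\big)\eps^2\big],\nn\\
D'&\equiv\textstyle\int PB_{1r}/k^2
 =\nu\big[\tfrac12+\eps+\big(2-(1-r)F-(2-\tfrac r2)\Phi\big)\eps^2\big],\\
Y&\equiv\textstyle\int B_{1r}/k^4
 =\nu\big[-\tfrac12-\kappa\ell\eps
 +\big(\tfrac12\kappa\ell^2-(1+2\kappa)F\big)\eps^2\big],\nn\\
Z&\equiv\textstyle\int\tilde\Sigma/k^4
 =Y+\big[(1-2\eps)I(1,0,r)-(1+2\eps)(1+r)Y\big]/(2-2r)\nn\\
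&=\nu\big[-\tfrac12+(\tfrac12+\kappa+\kappa^2\ell)\eps
 +\big((2\kappa^2-1)F+\kappa(1+2\kappa)\ell-\tfrac12\kappa^2\ell^2\big)\eps^2\big].\nn
\end{align}
We also need two one-loop integrals to ${\cal O}(\eps)$:
\begin{align}
\tilde\Sigma(0)&=1/\eps+b_0+\eps b_1, &
b_0&=\tfrac12-\kappa-\kappa^2\ell, &
b_1&=\tfrac14-\tfrac32\kappa+\tfrac12\kappa^2(\ell^2-3\ell),\nn\\
\textstyle\int P^2P_r&=c_0+\eps c_1, &
c_0&=(1+\kappa)(1+\kappa\ell), &
c_1&=c_0-\tfrac12\kappa(1+\kappa)\ell^2 .
\end{align}

\medskip\noindent
{\it Diagrams with chargino legs.} These fall into three classes.
\begin{itemize}
\item Self-energy insertions give
\[
R_1=\int P^2\Sigma\,,\qquad R_2=\int\frac{P\Sigma}{k^2}\,,\qquad
R_3=\int\frac{P^2\Pi}{k^2}\,.
\]
\item Gluon exchange between the two quarks of the triangle gives $4D(0)$. The two
exchanges between a quark and the squark add up to
\[
R_4=\iint\frac{(k+l)^2P(k)P(l)}{k^2l^2q^2}\,.
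\]
\item Gluino exchange at the higgsino vertex turns $\tilde q_Lq_R^c$ into
$q_L\tilde q_R^c$, with colour factor $-C_F$. In the triangle it gives $R_5$ below. In
the higgsino self-energy it gives $\cX$, which is the coefficient of $\sla p$ in
\[
-2a\iint\frac{(\sla l-\sla p)\,\sla q\,\sla k}{(l-p)^2k^2}\,P(k-p)P(l)P_r(q)\,.
\]
The two terms of the expansion in $p$ are proportional to
\[
R_5=-2\iint\frac{l\cdot q}{k^2l^2}P(k)P(l)P_r(q)\,,\qquad
R_6=-2\iint\frac{l\cdot q}{l^2}P^2(k)P(l)P_r(q)\,.
\]
Gluino exchange at the Higgs vertex or the wino vertex requires a gluino mass
insertion. In the wino self-energy it only shifts $M_2$. In $\cV$ it contributes when
the Higgs field couples through $A_q$. The Higgs and wino vertices then give,
respectively, the two terms of
\[
R_7=2\iint\frac{l^2+k\cdot l}{k^2l^2}\,P(k)P^2(l)P_r(q)\,.
\]
\end{itemize}
In $\cK$ we route the external momentum through the squark for the $\Sigma$ insertion,
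and through the quark otherwise. In the second case, projection on $\sla p$ returns the
corresponding triangle integral times $1-2/d$. The sums of diagrams are
\begin{align}
\cK_2&=-\tfrac2dR_1+(1-\tfrac2d)(R_4-R_3)\,,\qquad
\cX_2=(1-\tfrac2d)R_5+\tfrac2dR_6\,,\nn\\
\cV_2&=-2R_2-R_3+R_4+4D(0)+R_5-\eta R_7\,.
\end{align}
Cancelling scalar products against denominators, with $T=T(r)$ and $D=D(r)$, we find
\begin{align}
R_1&=T(0)+rT'+(1-r)D'-\eps J(J-J_r)=\nu\big[1+(\zeta_2+f_1)\eps^2\big],\nn\\
R_2&=D(0)+rD'+(1-r)Y+J(J-J_r)=\nu\big[1+2\eps+(2+\zeta_2+f_2)\eps^2\big],\nn\\
R_3&=2D(1)-4T(1)+2(1-r)T+2rD-2\eps J(J-J_r)\nn\\
 &=\nu\big[4r\eps+2(1-\zeta_2+f_3)\eps^2\big],\nn\\
R_4&=4D(1)-J^2=\nu\big[1+3\eps+(7-4\zeta_2)\eps^2\big],\\
R_5&=J^2-r(D-D')=\nu\big[1+\eps+f_5\eps^2\big],\nn\\
R_6&=\nu+(1-r)T+rT'-D'=\nu\big[1-\eps+f_6\eps^2\big],\nn\\
R_7&=(3-r)T-(4-r)T'+rD+(1-r)D'-\eps J^2=2+2F-f_5\,,\nn
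\end{align}
where
\begin{align}
f_1&=1-r-r\ell-(1-r)^2F-\tfrac12(2-r)^2\Phi\,,\nn\\
f_2&=1+r+r\ell-(1+2r-r^2)F-\tfrac12r(4-r)\Phi\,,\nn\\
f_3&=3r-r\ell+(1-r^2)F-r^2G\,,\\
f_5&=1-2r(1-r)F+r^2G-\tfrac12r(4-r)\Phi\,,\nn\\
f_6&=-2+2(1-r)F+(2-r)\Phi\,.\nn
\end{align}

\medskip\noindent
{\it The $W$ kinetic term.} Consider a constant magnetic field, and let $b$ be the
field times the charge. The vacuum energy at second order is $b^2\cW/2$. We expand the
translation-invariant parts of Schwinger's propagators \cite{schwinger} and average over
the orientation of the field. The vector part of the massless quark propagator then has
no $b^2$ term, and the squark propagator becomes
\[
\cP=P+b^2\Omega\,,\qquad
\Omega=-P^3+\tfrac4dk^2P^4=\tfrac1d(2\eps P^3-4P^4)\,.
\]
The gluino diagram is $\cP$ integrated with the last two terms of $\Pi$. The quartic
diagram is $\frac12(\int\cP)^2$. The gluon diagram is
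\[
\frac12\Big(\int\cP\Big)^2-2\iint\frac{(\pi_\mu\cP\pi_\mu)(k)\,\cP(l)}{q^2}\,,
\]
with $\pi_\mu$ the covariant momentum. Since $(\pi^2+1)\cP=1$, we have
$\pi_\mu\cP\pi_\mu=1-\cP-\frac12[\pi_\mu,[\pi_\mu,\cP]]=1-\cP+2b^2\Omega/P$.
The integrals $T_n=\int P^nB_{0r}$ follow from $T_2=T$ by the scaling relation
$nT_{n+1}=(n-2+2\eps+r\partial_r)T_n$. Hence
\begin{equation}
\cW_2=4\int\Omega\big[J-J_r-2k^2B_{01}+(k^2+r)B_{0r}\big]
=\frac{3-4r}{3\eps}-\frac76-\frac43r(1+\kappa\ell)\,.
\end{equation}

\medskip\noindent
{\it The Higgs kinetic term.} The one-loop integrand is
$-2k\cdot(k-p)/[k^2(k-p)^2]-\xi P(k)P(k-p)$. The $p^2$ term of $P(k-p)$ averages to
$p^2\Omega/P$. At two loops there are four contributions:
\begin{itemize}
\item Insertion of $\tilde\Sigma$ in the quark bubble.
\item Insertion of $\Pi$ in the squark bubble.
\item The gluino correction $-2a\eta\int_lP(l)P(l-p)P_r(q)$ to either quark vertex.
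\item Gluon and quartic exchange between the squarks. Their combined numerator is the
sum of the four inverse squark propagators minus $4+2p^2$. It multiplies a
five-propagator integrand whose integral alone is $1-\frac{13}{72}p^2$. This value
follows from $\iint P^m(k)P^n(l)/q^2=1/[(m-1)(n-1)(m+n-3)]$ at $d=4$.
\end{itemize}
Their sum is
\begin{align}
\cH_2={}&-4(1-\tfrac2d)Z
+\eta\Big[8\!\int\!\Omega B_{0r}-4(2\eps+r\partial_r)Y\Big]
+\xi\Big[\int\!\Omega\,(2P\Pi-4B_{01})+\tfrac{23}{18}\Big]\nn\\
={}&-4(1-\tfrac2d)Z+\eta\Big[\frac{12c_0-4}{3\eps}+4c_1+H_\eta\Big]
+\xi\Big[\frac{2(1-r)}{3\eps}-\frac{2r}3+H_\xi\Big],\\
H_\eta={}&-\tfrac83-\tfrac43\kappa\,[1+(2+\kappa)\ell]+8\kappa(1+\kappa)(\ell+F)\,,\nn\\
H_\xi={}&\tfrac43-r-\tfrac13r\kappa\,[1+(3+\kappa)\ell]\,.\nn
\end{align}

\subsection*{Renormalization and result}

Three sets of counterterms enter the matching.

First, the bare parameters in (\ref{one}) are $M^2-4a\mg^2/\eps$,
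$\hat y_q^2(1-4a/\eps)$ and $A_q+4a\mg/\eps$.

Second, the MSSM renormalization-group functions \cite{MV} fix the overall counterterms.
The quark-superfield parts of the $SU(2)$ $\beta$-function and of the Higgs-superfield
anomalous dimension are both their one-loop values times $1+4a$. We therefore subtract
$(1+2a)/\eps$ from $\cW$ and $2\cK$. We subtract $(1+2a)/\eps-2a/\eps^2$ from
$2\cK+2\cX$, $\cV$ and $\cH$.

Third, the corresponding poles of the effective theory are added back to $\cW$ and
$\cH$. We treat the number $N_\eps$ of $\eps$-scalars as an independent parameter in
these subtractions. The renormalized functions are then finite polynomials in $N_\eps$,
which tend to the $\MS$ ones for $N_\eps=2\eps\to0$. The general formulae of
\cite{MaV} replace the factor $1+4a$ by $\frac23+(2-N_\eps)a$ for the gauge coupling
and by $1+(5-N_\eps/2)a$ for the Higgs field. The bare Yukawa coupling squared is
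$y_q^2[1-(6+N_\eps)a/\eps]$. Matching it to the MSSM gives
\begin{equation}
y_q^2=\hat y_q^2\,\big\{1+2a\,[1-b_0-\eps b_1-2\eta(c_0+\eps c_1)]\big\}\,.
\label{yuk}
\end{equation}

The total ${\cal O}(a)$ counterterms are thus
\begin{align}
\cW_{\rm ct}&=\frac{4r}{3\eps}-\frac1\eps-1\,,\qquad
\cK_{\rm ct}=\frac{8r}{d\eps}-\frac1\eps\,,\qquad
\cX_{\rm ct}=\frac1{\eps^2}-\frac8{d\eps^2}\,,\nn\\
\cV_{\rm ct}&=4(r\eps-1)\nu+\frac2{\eps^2}-\frac2\eps\,,\\
\cH_{\rm ct}&=-\frac1{\eps^2}-\frac1{2\eps}-\frac12
+\frac2\eps\big[1-b_0-\eps b_1-2\eta(c_0+\eps c_1)\big]
+\frac{4\eta+2\xi(r+r\eps-1)}{3\eps}\,.\nn
\end{align}
All poles cancel in $\cW^{(2)}=\cW_2+\cW_{\rm ct}$ and in the analogous sums, which
leaves
\begin{align}
\cW^{(2)}&=-\tfrac{13}6-\tfrac43r(1+\kappa\ell)\,,\nn\\
\cK^{(2)}&=\tfrac52-\tfrac32\zeta_2-\tfrac12f_1-f_3\,,\qquad
\cX^{(2)}=\tfrac12(f_5+f_6)\,,\nn\\
\cV^{(2)}&=11-2f_2-2f_3+f_5-\eta\,(2+2F-f_5)\,,\\
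\cH^{(2)}&=-\tfrac54+2\kappa-2\kappa(1+\kappa)\ell+(2-4\kappa^2)F
 +\eta H_\eta+\xi H_\xi\,.\nn
\end{align}
Inserting these in (\ref{zs}) and (\ref{deltas}) gives the two-loop matching conditions
\begin{align}
\delta_g(M)&=\frac{9g^2}{64\pi^2}\Big[-\frac12+a\,C_g\Big],\label{dg}\\
\delta_q(M)&=\frac{3\hat y_q^2}{16\pi^2}
\Big[\frac34-\frac\xi{12}+a\,(C_0+\eta\,C_1+\xi\,C_2)\Big],\label{dq}
\end{align}
with
\begin{align}
C_g={}&-\tfrac{37}6+3\zeta_2+\tfrac{11}3r-(3+\tfrac43\kappa)r\ell+(1-r)(1+3r)F
 -2r^2G-\tfrac12(2-r)^2\Phi\,,\\
C_0={}&\tfrac{73}8+\tfrac32\zeta_2-\tfrac{11}2r-\kappa
 +\big[\kappa(1+\kappa)-\tfrac32r\big]\ell
 +\big(2\kappa^2-\tfrac32+5r-\tfrac12r^2\big)F\nn\\
 &+\tfrac32r^2G-\tfrac12(4-r)(1-2r)\Phi\,,\\
C_1={}&f_5-\tfrac23-2F+\tfrac23\kappa\,[1+(2+\kappa)\ell]
 -4\kappa(1+\kappa)(\ell+F)\,,\\
C_2={}&-\tfrac23+\tfrac12r+\tfrac16r\kappa\,[1+(3+\kappa)\ell]\,.\label{C2}
\end{align}
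Below $M$, quark loops renormalize $g$ and the Higgs fields but not $h$. Therefore
\begin{align}
\delta_g(\bar\mu)&=\delta_g(M)
 +\frac{3g^2}{32\pi^2}\int_{\bar\mu^2}^{M^2}\frac{{\rm d}k^2}{k^2}\,(1+3a)\,,\nn\\
\delta_q(\bar\mu)&=\delta_q(M)
 -\frac3{32\pi^2}\int_{\bar\mu^2}^{M^2}\frac{{\rm d}k^2}{k^2}\,y_q^2(k)\,(1+5a)\,,
\label{run}
\end{align}
where ${\rm d}\ln y_q^2/{\rm d}\ln k^2=-6a$ and $y_q(M)$ is given by (\ref{yuk}) at
$\eps=0$.

Equations (\ref{star})--(\ref{hDelta}) and (\ref{dg})--(\ref{run}) determine every
quantity in (\ref{amp}). Expanded to first order in the electroweak loop factors, the
term of (\ref{xs}) linear in $\as$ is the complete ${\cal O}(\alpha\as)$ correction at
leading power in $E/M$. It can be added to a full one-loop result such as
\cite{BH,HS}, once that is expressed through the same $\tan\beta$, quark masses and
squark parameters.

\medskip
The calculation passes the following checks.
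\begin{itemize}
\item The overall counterterms were taken from known renormalization-group functions.
The cancellation of all poles, for every $r$, $\eta$ and $\xi$, thus tests each of the
five functions.
\item $\cW^{(2)}$ agrees with eqs.~(23) and (24) of \cite{BDPS} for all $r$. At $r=1$ we
find $\cH^{(2)}=\frac{13}4-\frac12-\frac83\eta+\frac76\xi$, in agreement with their
eqs.~(14) and (19). Both comparisons include the conversion from $\DR$ to $\MS$.
\item The one-loop terms agree with eq.~(36) of \cite{KNPY} and, at $\xi=0$, with the
top-Yukawa terms in eq.~(15) of \cite{BGSS}.
\item For $r\to\infty$, all terms of order $r^2$ cancel. Those of order $r$ in
$\cW^{(2)}$, $\cK^{(2)}$, $\cV^{(2)}$ and $H_\xi$ are reproduced by the squark-mass
shift $M^2\to M^2+4a\mg^2(1-\ell)$ in the one-loop result, as required when the gluino
decouples.
\end{itemize}

\section{Numerical Results}

The numbers in this section are direct evaluations of the closed formulae in simple
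limits. The coefficients are regular at $r=1$. With $\Phi_1=\Phi(1)=2.3439$, their
values for a light and for a degenerate gluino are:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & \mg\ll M & \mg=M\\ \hline
C_g & 4\zeta_2-\frac{37}6=0.413 & \zeta_2-\frac76-\frac12\Phi_1=-0.694\\
C_0 & \frac{73}8 & \frac{13}8+3\zeta_2+\frac32\Phi_1=10.076\\
C_1 & \frac13-2\zeta_2=-2.957 & \frac13+\zeta_2-\frac32\Phi_1=-1.538\\
C_2 & -\frac23 & -\frac7{12}
\end{array}
\]
As in \cite{BH} we take unmixed squarks. We set $\mg=M=10$~TeV, $\as=0.09$,
$g^2=0.42$, $m_t=173$~GeV and $v=246$~GeV.

For $s\gg m_t^2$, the massless correlator of \cite{DG} together with (\ref{dg}) and
(\ref{run}) gives the ratio of the $t$-channel and $s$-channel couplings:
\begin{equation}
\frac{h^2}{g_*^2(s)}=1+\frac{3g^2}{16\pi^2}\Big[\ln\frac{M^2}{-s}+\frac{11}{12}
+\frac\as\pi\Big(\ln\frac{M^2}{-s}+\frac{55}{12}-4\zeta_3+\frac{C_g}2\Big)\Big].
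\end{equation}
At $\sqrt s=1$~TeV, the real parts of the one-loop and two-loop terms are $4.4\%$ and
$0.09\%$.

The effect on the mixing is larger. Consider the terms of $\Delta_t$ enhanced by
$m_t^2/M_W^2$, at large $\tan\beta$. With the pole mass $m_t$ and $\bar\mu=m_t$, the
$\MS$-subtracted result of \cite{DG} is
$\Pi_{11}(0)=\frac{3m_t^2}{32\pi^2}[-\frac12+a(2\zeta_2-\frac{29}4)]$. Using
$y_t^2(m_t)=2m_t^2(1-8a)/v^2$ and $L=\ln(M^2/m_t^2)$, we obtain
\begin{equation}
\Delta_t=\frac{3m_t^2}{16\pi^2v^2}
\Big[1-L+\frac\as{3\pi}\big(3L^2-6L+8\zeta_2+3\Phi_1-19\big)\Big].
\label{Dt}
\end{equation}
The one-loop term is $-6.7\%$ and the two-loop term is $+1.3\%$.

To show the effect of (\ref{Dt}) alone on $\tilde\chi_1^+\tilde\chi_1^-$ production, we
keep $e_*$, $g_*$ and the pole masses fixed and let $\cos\beta\to0$. Equation (\ref{X})
then gives
\[
(\delta N^L_{11},\,\delta N^R_{11})
=\frac{2M_W^2\,\Delta_t}{(M_2^2-\mu^2)(m_2^2-m_1^2)}\;(\mu^2,\,M_2^2)\,.
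\]
We choose $M_2=400$~GeV and $\mu=300$~GeV. Then $m_{1,2}=279,\,430$~GeV,
$N^{L,R}_{11}=0.557,\,0.617$, and $\delta N^{L,R}_{11}/\Delta_t=0.155,\,0.275$. For a
decoupled sneutrino and $m_2^2\ll s\ll M^2$, the amplitudes are, in units of $g^2/2s$,
\[
\cQ_{L\tau}=N^\tau_{11}+\tan^2\theta_W\,(1-N^\tau_{11})\,,\qquad
\cQ_{R\tau}=2\tan^2\theta_W\,(1-N^\tau_{11})\,,
\]
where we take $\tan^2\theta_W=0.30$.

\medskip\noindent
(i) {\it Integrated cross section:} The relative shifts of $\sigma_L$, $\sigma_R$ and
$\sigma$ are $0.43\,\Delta_t$, $-1.01\,\Delta_t$ and $0.27\,\Delta_t$. Their two-loop
parts are $+0.6\%$, $-1.4\%$ and $+0.4\%$.

\medskip\noindent
(ii) {\it Forward-backward asymmetry:} The Born value $-0.051$ is shifted by
$-0.09\,\Delta_t$. The two-loop part is $-0.001$.

\medskip\noindent
(iii) {\it Left-right asymmetry:} The Born value $0.783$ is shifted by
$0.28\,\Delta_t$. The two-loop part is $+0.004$.

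\section{Conclusions}

The prediction for polarized chargino-pair production has been extended from one loop to
${\cal O}(\alpha\as)$ for heavy squarks. The amplitude keeps its Born form. Apart from
the known quark vacuum polarizations, the correction is contained in the matching
conditions (\ref{dg}) and (\ref{dq}), which include the non-logarithmic terms and the
dependence on the gluino mass and the trilinear couplings. For mixed charginos the
two-loop effect on polarized cross sections can reach the percent level.

The result assumes real parameters and a common squark mass. It does not include terms
suppressed by $E/M$, or the two-loop corrections without $\as$, such as those of order
$y_t^4$.

\begin{thebibliography}{99}
\bibitem{superoblique} H.-C.~Cheng, J.L.~Feng, N.~Polonsky, hep-ph/9706438;
E.~Katz, L.~Randall, S.~Su, hep-ph/9801416.
\bibitem{KNPY} S.~Kiyoura, M.M.~Nojiri, D.M.~Pierce, Y.~Yamada, hep-ph/9803210.
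\bibitem{DKR} M.A.~D\'\i az, S.F.~King, D.A.~Ross, hep-ph/9711307.
\bibitem{BH} T.~Blank, W.~Hollik, hep-ph/0011092.
\bibitem{photons} W.~\"Oller, H.~Eberl, W.~Majerotto, hep-ph/0504109;
W.~Kilian, J.~Reuter, T.~Robens, hep-ph/0607127.
\bibitem{HS} S.~Heinemeyer, C.~Schappacher, arXiv:1704.07627.
\bibitem{sudakov} M.~Beccaria, M.~Melles, F.M.~Renard, S.~Trimarchi, C.~Verzegnassi,
hep-ph/0304110.
\bibitem{masses} S.P.~Martin, hep-ph/0509115;
R.~Sch\"ofbeck, H.~Eberl, arXiv:0706.0781.
\bibitem{BDPS} E.~Bagnaschi, G.~Degrassi, S.~Pa\ss ehr, P.~Slavich, arXiv:1908.01670.
\bibitem{BGSS} E.~Bagnaschi, G.F.~Giudice, P.~Slavich, A.~Strumia, arXiv:1407.4081.
\bibitem{smirnov} V.A.~Smirnov, Commun.\ Math.\ Phys.\ {\bf 134} (1990) 109.
\bibitem{DG} A.~Djouadi, P.~Gambino, hep-ph/9309298.
\bibitem{KL} D.C.~Kennedy, B.W.~Lynn, Nucl.\ Phys.\ {\bf B322} (1989) 1.
\bibitem{DT} A.I.~Davydychev, J.B.~Tausk, Nucl.\ Phys.\ {\bf B397} (1993) 123.
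\bibitem{schwinger} J.~Schwinger, Phys.\ Rev.\ {\bf 82} (1951) 664.
\bibitem{MV} S.P.~Martin, M.T.~Vaughn, Phys.\ Rev.\ {\bf D50} (1994) 2282.
\bibitem{MaV} M.E.~Machacek, M.T.~Vaughn, Nucl.\ Phys.\ {\bf B222} (1983) 83;
{\bf B236} (1984) 221.
\end{thebibliography}

\end{document}
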